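\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\sd}{\mathrm{disc}^{\pm}}
\newcommand{\codeg}{\mathrm{codeg}}

\title{Sharp discrepancy bounds for $1$-factorizations\\ and Hamilton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ai, He, Im and Lee showed that every edge-signed $K_{2n}$, with $n$ large, decomposes into perfect matchings that all have discrepancy at least some absolute constant $c>0$. We prove that the asymptotically optimal constant is $7-4\sqrt3\approx0.0718$. More generally, for $\delta n$-regular graphs on $n$ vertices with $\delta\ge3/4$, the optimal constant is $1+6\delta-2\sqrt{9\delta^2+2\delta+1}$, both for $1$-factorizations and for Hamilton decompositions. This answers two questions of Ai, He, Im and Lee: the degree threshold for high discrepancy $1$-factorizations is $3n/4$, and every large edge-signed $K_{2n+1}$ has a high discrepancy Hamilton decomposition.
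\end{abstract}

\section{Introduction}

Discrepancy theory asks how much imbalance is unavoidable when the elements of a system are distributed or colored; see~\cite{BC} for its classical results. For graphs, the subject goes back to Erd\H{o}s and Spencer~\cite{ES} and to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}. Here each edge receives a sign, and one looks for subgraphs of a given kind in which one sign dominates.

\begin{definition}
A \emph{signed graph} is a graph $G$ with a map $\sigma:E(G)\to\{-1,+1\}$. The \emph{signed discrepancy} and the \emph{discrepancy} of a subgraph $F\subseteq G$ are
\[
\sd(F):=\frac1{|E(F)|}\sum_{e\in E(F)}\sigma(e)\qquad\text{and}\qquad\disc(F):=|\sd(F)|.
\]
\end{definition}

Most known results concern a single spanning subgraph. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} showed that $3n/4$ is the minimum degree threshold for a Hamilton cycle of discrepancy $\Omega(1)$. This was extended to more colors in~\cite{FHLT,GKM} and made quantitatively stronger in~\cite{BCL}. Bessy, Pardey, Picasarri-Arrieta and Rautenbach~\cite{BPPR} found a Hamilton cycle of signed discrepancy at least $3-2\sqrt2-o(1)$ in every complete graph with equally many edges of each sign. For other spanning graphs and for hypergraphs, see~\cite{BCPT,CGK,GGS}.

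Ai, He, Im and Lee~\cite{AHIL} introduced the decomposition version of the problem. They proved that, for large $n$, every signed $K_{2n}$ has a $1$-factorization in which \emph{every} perfect matching has discrepancy at least an absolute constant $c>0$. The constant given by their proof is smaller than $10^{-22}$. They asked for the degree threshold of this property among regular graphs, and whether the analogous statement holds for Hamilton decompositions of $K_{2n+1}$. Xue and Zhou~\cite{XZ} later treated $K_{n,n}$, where the conclusion holds unless the signing is close to a balanced one that depends on one side only. We are not aware of an earlier improvement of the constant for $K_{2n}$, or of an answer to either question. Our main result determines the best constant.

\begin{theorem}\label{thm:complete}
For every $\eps>0$ and all sufficiently large $n$, every signed $K_{2n}$ has a $1$-factorization, and every signed $K_{2n+1}$ has a Hamilton decomposition, in which every member has discrepancy at least $7-4\sqrt3-\eps$. In neither statement can $7-4\sqrt3$ be replaced by a larger constant.
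\end{theorem}

In fact we solve the problem asymptotically for every degree above $3n/4$ and every proportion of signs. A \emph{factorization} is a $1$-factorization or a Hamilton decomposition, and its members are \emph{factors}. We say that a $d$-regular graph on $n$ vertices \emph{factorizes into} factors with a given property if both of the following hold:
\begin{itemize}
\item if $n$ is even, it has a $1$-factorization whose members all have the property;
\item if $d$ is even, it has a Hamilton decomposition whose members all have the property.
\end{itemize}
For $\delta\in[3/4,1]$ and $t\in[0,1]$, put
\[
\varphi(\delta,t):=1+2\delta-2\sqrt{1+\delta^2+2\delta t},
\qquad
c(\delta):=1+6\delta-2\sqrt{9\delta^2+2\delta+1}.
\]
The function $t\mapsto\varphi(\delta,t)$ decreases from a nonnegative value to $-1$. Its fixed point is the smaller root of $t^2-2(1+6\delta)t+4\delta-3$, which is $c(\delta)$. Hence
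\begin{equation}\label{eq:minmax}
\min_{t\in[0,1]}\max\{t,\varphi(\delta,t)\}=c(\delta).
\end{equation}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that the following holds for all integers $n\ge n_0$ and $d=\delta n$ with $3/4\le\delta<1$ and $dn$ even.
\begin{enumerate}[(1)]
\item Every signed $d$-regular graph $G$ on $n$ vertices, with $t:=\disc(G)$, factorizes into factors $F$ with
\[
\disc(F)\ge\max\{t,\varphi(\delta,t)\}-\eps\ge c(\delta)-\eps.
\]
\item For every $t\in[0,1]$ there is a signed $d$-regular graph $G$ on $n$ vertices with $|\disc(G)-t|\le\eps$ such that every factorization of $G$ has a factor $F$ with $\disc(F)\le\max\{t,\varphi(\delta,t)\}+\eps$.
\end{enumerate}
\end{theorem}

Since $c$ is continuous and $c(1)=7-4\sqrt3$, Theorem~\ref{thm:complete} follows from Theorem~\ref{thm:main} and~\eqref{eq:minmax}. Since $c(3/4)=0$ and $c(\delta)>0$ for $\delta>3/4$, the threshold asked for in~\cite[Question 4.3]{AHIL} is $3/4$.

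The proof rests on a theorem that prescribes the discrepancy of every factor. Call $h:E(G)\to[-1,1]$ a \emph{balanced weighting} if $\sum_{e\ni v}h(e)=0$ for every vertex $v$. Let $\codeg(G)$ be the minimum number of common neighbors of two distinct vertices of $G$.

\begin{theorem}\label{thm:prescribed}
For all $\nu,\eps>0$ the following holds for sufficiently large $n$. Let $G$ be a signed regular graph on $n$ vertices with $\codeg(G)\ge\nu n$, let $h$ be a balanced weighting, and let $\rho:=\frac1{|E(G)|}\sum_eh(e)\sigma(e)$. Then $G$ factorizes into factors $F$ for which $\sd(F)$ is within $\eps$ of $\sd(G)+\rho$ or of $\sd(G)-\rho$.
\end{theorem}

For $h=0$, this says that every factor can be given almost the same proportion of signs as $G$. For complete graphs, that case is due to Ai, He, Im and Lee~\cite[Theorem 1.3]{AHIL}, who permute the vertices of a fixed decomposition at random. A general host graph has no such symmetry. Instead, we cut $G$ into regular graphs, each made of many small blocks. We decompose the blocks separately by a theorem of K\"uhn and Osthus~\cite{KO}, and then choose how to assemble the pieces.

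As in~\cite{AHIL}, the case $h=0$ suffices when $\disc(G)$ is large. When it is small, we replace the $4$-cycle switchings of~\cite{AHIL} by an optimal balanced weighting, whose value we bound sharply through linear programming duality.

\section{Preliminaries}

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $e(G)=|E(G)|$ and $S_\sigma(F)=\sum_{e\in E(F)}\sigma(e)$. The neighborhood and degree of $v$ in $G$ are $N_G(v)$ and $d_G(v)$. In a signed graph, $N^+(v)$ and $N^-(v)$ are the neighborhoods along positive and negative edges. The expression $a=b\pm c$ means $|a-b|\le c$. Digraphs have no loops or parallel arcs, but may contain two opposite arcs. A digraph is \emph{$r$-regular} if all in- and outdegrees equal $r$. Asymptotic notation refers to the number of vertices tending to infinity, and implied constants depend only on the parameters fixed beforehand.

\subsection{Concentration inequalities}

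\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
Let $Z$ be a sum of at most $n$ independent indicator variables, or a hypergeometric variable with sample size at most $n$. Then $\PP(|Z-\EE Z|\ge\lambda)\le2\exp(-2\lambda^2/n)$ for all $\lambda>0$.
\end{lemma}

We only use the consequence that, with probability $1-o(1)$, any $n^{O(1)}$ given variables of this kind are all within $n^{2/3}$ of their means.

\subsection{Decompositions of dense graphs}

A digraph on $m$ vertices is a \emph{robust $(\xi,\tau)$-outexpander} if, for every vertex set $S$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\xi m$ vertices have at least $\xi m$ inneighbors in $S$.

\begin{theorem}[K\"uhn and Osthus {\cite[Theorem 1.2]{KO}}]\label{thm:KO}
For every $\alpha>0$ there is $\tau>0$ such that for every $\xi>0$ the following holds for sufficiently large $m$. Every $r$-regular robust $(\xi,\tau)$-outexpander on $m$ vertices with $r\ge\alpha m$ decomposes into directed Hamilton cycles.
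\end{theorem}

\begin{lemma}\label{lem:digraph}
Let $\mu>0$ and let $m$ be sufficiently large. Let $D$ be a regular digraph on $m$ vertices with a vertex $x$ such that any two vertices other than $x$ have at least $\mu m$ common outneighbors. Then $D$ decomposes into directed Hamilton cycles.
\end{lemma}

\begin{proof}
The degree $r$ of $D$ is at least $\mu m$. Take $\tau$ from Theorem~\ref{thm:KO} with $\alpha=\mu$, and put $\xi=\mu\tau^2/6$. Let $\tau m\le|S|\le(1-\tau)m$. Write $a(w)$ for the number of inneighbors of $w$ in $S$, and let $R=\{w:a(w)\ge\xi m\}$. Then $\sum_{w\in R}a(w)\ge r|S|-\xi m^2$. Counting the common outneighbors of all pairs $u\in S$, $v\notin S$ gives
\[
3\xi m^3\le\mu m(\tau m-1)^2\le\sum_wa(w)(r-a(w))\le\xi m^3+m\sum_{w\in R}(r-a(w))\le2\xi m^3+mr(|R|-|S|).
\]
Thus $|R|\ge|S|+\xi m$, and Theorem~\ref{thm:KO} applies.
\end{proof}

The next lemma corrects small degree errors by the standard device of switching along alternating trails.

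\begin{lemma}\label{lem:repair}
Let $T\in\mathbb N$ and $\mu,C>0$, and let $m$ be sufficiently large. Let an $m$-vertex graph $H$ be decomposed into spanning subgraphs $H_1,\dots,H_T$ with $|N_{H_s}(u)\cap N_{H_{s'}}(v)|\ge\mu m$ for all $s,s'\in[T]$ and $u\ne v$. Let $f_1,\dots,f_T:V(H)\to\ZZ$ satisfy, for all $s$ and $v$,
\[
\sum_{s'\in[T]}f_{s'}(v)=d_H(v),\qquad\sum_{u\in V(H)}f_s(u)\text{ is even},\qquad|f_s(v)-d_{H_s}(v)|\le Cm^{2/3}.
\]
Then we can move edges between the subgraphs, at most $3m^{3/4}$ at each vertex, so that $d_{H_s}=f_s$ for all $s$.
\end{lemma}

\begin{proof}
For each $s<T$ and each vertex $v$, put $|f_s(v)-d_{H_s}(v)|$ tokens of type $s$ on $v$. Label them $H_T$ if $f_s(v)>d_{H_s}(v)$, and $H_s$ otherwise. The number of tokens of type $s$ is even, so we can pair them up. For a pair on $u$ and $v$, we seek a trail from $u$ to $v$ that alternates between $H_s$ and $H_T$ and whose end edges lie in the graphs named by the respective labels. We use a trail $uwv$ if the labels differ, which forces $u\ne v$. We use a trail $uww'v$ if they agree, in which case $u=v$ is allowed.

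Choose these trails one at a time, edge-disjointly, using no vertex more than $m^{3/4}$ times as an inner vertex. There are $O(m^{5/3})$ trails, so at any time only $O(m^{11/12})$ vertices have reached this limit. Moreover, each vertex meets at most $2m^{3/4}+TCm^{2/3}\le3m^{3/4}$ used edges. Hence there are always at least $\mu m-o(m)$ choices for the next inner vertex.

Finally, exchange the two subgraphs along every trail. This gives $d_{H_s}=f_s$ for all $s<T$, and therefore also for $s=T$.
\end{proof}

We now pass to undirected graphs by choosing a suitable regular orientation, an idea taken from~\cite{KO2}.

\begin{lemma}\label{lem:block}
Let $\mu>0$ and let $m$ be sufficiently large.
\begin{enumerate}[(1)]
\item If $m$ is even, then every regular graph $H$ on $m$ vertices with $\codeg(H)\ge\mu m$ has a $1$-factorization.
\item Let $H$ be a graph on $U\cup\{x,x'\}$, where $|U|=m$ and $\codeg(H[U])\ge\mu m$. Suppose that all vertices of $U$ have degree $2k$, and that $x,x'\notin U$ are distinct, nonadjacent and of degree $k$. Then $H$ decomposes into $k$ Hamilton paths from $x$ to $x'$.
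\end{enumerate}
\end{lemma}

\begin{proof}
We start with (2). Orient the edges at $x$ away from $x$, those at $x'$ towards $x'$, and all others independently and uniformly at random. For $u\in U$, let $g(u)$ be the outdegree of $u$ minus $k$. As $e(H)=km+k$, we have $\sum_{u\in U}g(u)=0$. By Lemma~\ref{lem:hoeffding}, we may assume that $g(u)=O(m^{2/3})$ for all $u\in U$. We may also assume that, for all distinct $u,v\in U$, the set $U$ contains at least $\mu m/5$ common outneighbors of $u$ and $v$, and at least $\mu m/5$ vertices $w$ with $u\to w\to v$.

Put $|g(u)|$ tokens on each $u\in U$, and pair the tokens on vertices with $g>0$ with those on vertices with $g<0$. For each pair, on $u$ and $v$ with $g(u)>0>g(v)$, choose a directed path $u\to w\to v$ inside $U$. The greedy choice from the proof of Lemma~\ref{lem:repair} makes these paths edge-disjoint, with at most $3m^{3/4}$ used edges at each vertex. Reverse the paths and identify $x$ with $x'$. The result is a $k$-regular digraph to which Lemma~\ref{lem:digraph} applies with $\mu/6$. Its Hamilton cycles give the required paths.

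For (1), suppose first that the degree is even. The same argument without $x$ and $x'$ decomposes $H$ into Hamilton cycles, and each of these splits into two perfect matchings. If the degree is odd, replace every edge by two opposite arcs. Lemma~\ref{lem:digraph} then shows that $H$ has a Hamilton cycle, and hence a perfect matching. Removing this matching reduces the problem to the even case, with $\mu/2$ in place of $\mu$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thm:prescribed}}

We first treat the case $h=0$ under a mild extra assumption.

\begin{lemma}\label{lem:equal}
Let $\nu>0$, let $q\ge3$ be an integer, and let $n$ be sufficiently large. Let $G$ be a signed $d$-regular graph on $n$ vertices with $\codeg(G)\ge\nu n$ that has an independent set of size $q$. Then $G$ factorizes into factors $F$ with $\sd(F)=\sd(G)\pm3/q$.
\end{lemma}

\begin{proof}
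We construct both kinds of factorization by the same argument. In the \emph{matching case}, $n$ is even and we put $X=\emptyset$. In the \emph{cycle case}, $d$ is even and we let $X=\{x_a:a\in\ZZ_q\}$ be an independent set of size $q$.

Let $K=3q$. Partition $V(G)\setminus X$ uniformly at random into parts $V_1,\dots,V_K$ of prescribed sizes $n/K+O(1)$, all even in the matching case. By Lemma~\ref{lem:hoeffding}, we can fix a partition such that for all $j$, all distinct $u,v\in V(G)$ and both signs,
\begin{equation}\label{eq:partition}
|N^\pm(u)\cap V_j|=\frac{|N^\pm(u)|}K+O(n^{2/3}),\qquad|N_G(u)\cap N_G(v)\cap V_j|\ge\frac{\nu n}{2K}.
\end{equation}
Using the first estimate twice, with the order of summation exchanged in between, we get for all $i,j\in[K]$
\begin{equation}\label{eq:pairs}
\sum_{u\in V_i}\sum_{v\in N_G(u)\cap V_j}\sigma(uv)=\frac1K\sum_{u\in V_i}\sum_{v\in N_G(u)}\sigma(uv)+O(n^{5/3})=\frac{2S_\sigma(G)}{K^2}+O(n^{5/3}).
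\end{equation}

Let $\cP$ be the set of all ordered partitions $P=(P_a)_{a\in\ZZ_q}$ of $[K]$ into triples. Put $T=|\cP|$ and $U_{P,a}=\bigcup_{i\in P_a}V_i$. Choose integers $r_P=d/T+O(1)$ with $\sum_Pr_P=d$, all even in the cycle case.

\begin{claim}\label{clm:blocks}
The graph $G$ decomposes into blocks $H_{P,a}$, for $P\in\cP$ and $a\in\ZZ_q$, with the following properties.
\begin{enumerate}[(a)]
\item The vertex set of $H_{P,a}$ is $U_{P,a}$ in the matching case and $U_{P,a}\cup\{x_a,x_{a+1}\}$ in the cycle case. In $H_{P,a}$, the vertices of $U_{P,a}$ have degree $r_P$, and in the cycle case $x_a$ and $x_{a+1}$ have degree $r_P/2$.
\item $\codeg(H_{P,a}[U_{P,a}])=\Omega(n)$.
\item The graph $G_P:=\bigcup_aH_{P,a}$ satisfies $\sd(G_P)=\sd(G)+o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:blocks}]
We distribute the edges of $G$ among the graphs $G_P$ in four steps. At the end, $H_{P,a}$ will consist of the edges of $G_P$ that meet $U_{P,a}$.

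\medskip\noindent\emph{Step 1: the edges at $X$.}
This step is needed only in the cycle case. Fix $a\in\ZZ_q$. For each $P\in\cP$ and $b\in\{a-1,a\}$, create $r_P/2$ slots labeled $(P,b)$. There are $d$ slots in total. A neighbor $v$ of $x_a$ \emph{fits} a slot labeled $(P,b)$ if $v\in U_{P,b}$.

We check Hall's condition. Let $\emptyset\ne W\subseteq N_G(x_a)$ and let $I=\{i:W\cap V_i\ne\emptyset\}$. As $X$ is independent, $W\subseteq\bigcup_{i\in I}V_i$. If $I=[K]$, then every slot fits a vertex of $W$. Otherwise, a uniformly random triple in $[K]$ meets $I$ with probability at least
\[
\frac{|I|}K+\frac{K-|I|}K\cdot\frac{|I|}{K-1}\ge\frac{|I|+1}K.
\]
So at least $(|I|+1)d/K-O(1)$ slots fit a vertex of $W$, whereas $|W|\le|I|d/K+O(n^{2/3})$ by~\eqref{eq:partition}. Hence the neighbors of $x_a$ can be matched bijectively to slots that they fit. Put $x_av$ into $G_P$ if $v$ is matched to a slot labeled $(P,b)$. Then in $G_P$ the vertex $x_a$ has exactly $r_P/2$ neighbors in each of $U_{P,a-1}$ and $U_{P,a}$, and no others.

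\medskip\noindent\emph{Step 2: the remaining edges.}
Independently put each edge with ends in $V_i$ and $V_j$ into $G_P$, where $P$ is uniform among the partitions that have $i$ and $j$ in the same triple. Each such $P$ is chosen with probability $1/T$ if $i=j$, and with probability $(K-1)/(2T)$ if $i\ne j$. For fixed $P$ and $i$, these probabilities sum over $j$ to $K/T$. Apply Lemma~\ref{lem:hoeffding} to the positive degrees, the negative degrees and the common neighborhoods. By~\eqref{eq:partition} and~\eqref{eq:pairs}, there is an outcome in which:
\begin{enumerate}[(i)]
\item $d_{G_P}(v)=d/T+O(n^{2/3})$ for all $P$ and $v\notin X$;
\item $S_\sigma(G_P)=S_\sigma(G)/T+O(n^{5/3})$ for all $P$;
\item $|N_{G_P}(u)\cap N_{G_P}(v)\cap V_j|=\Omega(n)$ for all $P$ and $a$, all distinct $u,v\in U_{P,a}$ and all $j\in P_a$;
\item $|N_{G_P}(u)\cap N_{G_{P'}}(v)\cap V_i|=\Omega(n)$ for all $P,P'$ and $i$, and all distinct $u,v\in V_i$.
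\end{enumerate}

\noindent\emph{Step 3: parity.}
Let $\partial(P,i)$ be the number of edges of $G_P$ with exactly one end in $V_i$. We make all these numbers even. The sum $\sum_P\partial(P,i)=d|V_i|-2e(G[V_i])$ is even. So is $\sum_{i\in P_a}\partial(P,i)$: it counts each edge between two parts twice, and in the cycle case it also counts $r_P$ edges to $X$. Thus each triple $P_a$ contains either no or two indices $i$ with $\partial(P,i)$ odd. Joining such pairs of indices gives a graph $J_P$ on $[K]$ whose edges lie inside triples of $P$ and which satisfies
\begin{equation}\label{eq:parity}
d_{J_P}(i)\equiv\partial(P,i)\pmod2\qquad\text{for all }i\in[K].
\end{equation}

The symmetric difference of all the $J_P$ has only even degrees, so it is a symmetric difference of triangles on $[K]$. For each of these triangles, choose a $P$ that has its vertex set as a triple, and replace $J_P$ by its symmetric difference with the triangle. The edges of $J_P$ still lie inside triples of $P$, and~\eqref{eq:parity} still holds. In addition, every pair $ij$ now lies in an even number of the graphs $J_P$.

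For each $ij$, group the partitions $P$ with $ij\in E(J_P)$ into couples $(P,P')$, and for each couple move one edge between $V_i$ and $V_j$ from $G_P$ to $G_{P'}$. Such an edge exists by (iii). By~\eqref{eq:parity}, every $\partial(P,i)$ becomes even. Only $O(1)$ edges have moved, so (i)--(iv) remain true.

\medskip\noindent\emph{Step 4: exact degrees.}
For $v\in V_i$, let $f_P(v)=r_P-|N_{G_P}(v)\setminus V_i|$. Then $\sum_Pf_P(v)=d_{G[V_i]}(v)$, and $\sum_{v\in V_i}f_P(v)=r_P|V_i|-\partial(P,i)$ is even. By (i) and (iv), Lemma~\ref{lem:repair} applies to the decomposition of $G[V_i]$ into the graphs $G_P[V_i]$. Applying it for every $i$ gives (a). Only $o(n)$ edges move at each vertex, so (iii) gives (b). Finally, (ii) gives (c), because $e(G_P)=e(G)/T+O(n)$.
\end{proof}

Fix $P$. Let $k=r_P$ in the matching case and $k=r_P/2$ in the cycle case. By Lemma~\ref{lem:block}, each block $H_{P,a}$ decomposes into $k$ \emph{pieces}. They are perfect matchings of the block in the matching case, and Hamilton paths of the block from $x_a$ to $x_{a+1}$ in the cycle case. Any choice of one piece from each of the $q$ blocks forms a perfect matching or a Hamilton cycle of $G$, respectively. If $\ell\in\{n/2,n\}$ is the number of edges of such a factor, then the largest piece has $p=\ell/q+O(1)$ edges.

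Among all ways of assembling the pieces into a factorization $F_1,\dots,F_k$ of $G_P$, take one that minimizes $\sum_jS_\sigma(F_j)^2$. Suppose that $\Delta:=S_\sigma(F_j)-S_\sigma(F_{j'})>2p$ for some $j,j'$. Then in some block, the signed sum of the piece of $F_j$ exceeds that of the piece of $F_{j'}$ by an amount $s$ with $0<s\le2p$. Exchanging these two pieces lowers the sum of squares by $2s(\Delta-s)>0$, a contradiction.

So the numbers $\sd(F_j)$ differ from each other by at most $2p/\ell=2/q+o(1)$. Their mean is $\sd(G_P)=\sd(G)+o(1)$. Taking the factors for all $P\in\cP$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
We may assume that $\eps<1$. Let $\eta=\eps/3$ and $q=\lceil9/\eps\rceil$, and let $d$ be the degree of $G$. Choose an even integer $r_1=d/2\pm1$ and put $r_2=d-r_1$. Both $r_1n$ and $r_2n$ are even, and $r_2$ is even if $d$ is.

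Fix disjoint vertex sets $X_1,X_2$ of size $q$. Let $E_1=E(G[X_2])$, $E_2=E(G[X_1])$ and $H=G-E_1-E_2$. Independently put each edge $e$ of $H$ into $H_1$ with probability
\[
\tfrac12\bigl(1+(1-\eta)h(e)\bigr)\in[\eta/2,\,1-\eta/2],
\]
and into $H_2$ otherwise. Since $h$ is balanced, Lemma~\ref{lem:hoeffding} gives an outcome in which all degrees in $H_1$ and $H_2$ are $d/2+O(n^{2/3})$, all the sets $N_{H_s}(u)\cap N_{H_{s'}}(v)$ with $u\ne v$ have size $\Omega(n)$, and
\[
S_\sigma(H_1)=\tfrac12e(G)\bigl(\sd(G)+(1-\eta)\rho\bigr)+O(n^{5/3}).
\]
Apply Lemma~\ref{lem:repair} with $f_s(v)=r_s-d_{E_s}(v)$, and then let $G_s=H_s\cup E_s$. The graphs $G_1$ and $G_2$ decompose $G$. Each $G_s$ is $r_s$-regular, has $\codeg(G_s)=\Omega(n)$, and has $X_s$ as an independent set. Moreover,
\[
\sd(G_1)=\sd(G)+(1-\eta)\rho+o(1),\qquad\sd(G_2)=\sd(G)-(1-\eta)\rho+o(1).
\]
Now apply Lemma~\ref{lem:equal} to $G_1$ and to $G_2$. As $|\rho|\le1$, the total error is at most $\eta+3/q+o(1)\le\eps$.
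\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be a signed $\delta n$-regular graph on a set $V$ of $n$ vertices, where $\delta>0$, and put $\gamma=1-\delta$. Theorem~\ref{thm:prescribed} leads us to the quantity
\[
\rho(G,\sigma):=\max\Bigl\{\frac1{e(G)}\sum_eh(e)\sigma(e):h\text{ is a balanced weighting}\Bigr\}.
\]
Note that $\rho(G,\sigma)=\rho(G,-\sigma)\ge0$. For $S,S'\subseteq V$, let $\omega(S,S')$ be the number of ordered pairs $(u,v)\in S\times S'$ with $uv\in E(G)$, divided by $n^2$. Define $\omega^+$ and $\omega^-$ in the same way, counting only positive or only negative edges. Every vertex is nonadjacent to exactly $\gamma n$ vertices, itself included, so
\begin{equation}\label{eq:omega}
\omega(S,S')\ge\frac{|S|}n\Bigl(\frac{|S'|}n-\gamma\Bigr).
\end{equation}

The next lemma describes the signings for which $\rho(G,\sigma)$ is small. It uses duality and a standard half-integrality argument.

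\begin{lemma}\label{lem:dual}
After possibly replacing $\sigma$ by $-\sigma$, there is a partition $V=A\cup B\cup W\cup X$ with $|X|\le n/2$ such that
\begin{equation}\label{eq:dual}
\frac\delta2\,\rho(G,\sigma)\ge\omega^+(A,A)+2\omega^-(A,B)+\omega(B,B)+2\omega(W,A\cup W)+\omega(X,V\setminus X).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=(1+\sigma)/2$ be the indicator function of the positive edges. Every balanced weighting has $\sum_eh(e)=0$, and so $\sum_eh(e)\sigma(e)=2\sum_eh(e)R(e)$. The functions $uv\mapsto y(u)+y(v)$ with $y\in\mathbb R^V$ form a subspace of $\mathbb R^{E(G)}$. The balanced weightings are exactly the vectors of $\ell_\infty$-norm at most $1$ in its orthogonal complement. By linear programming duality, $\max_h\sum_eh(e)R(e)$ is the $\ell_1$-distance from $R$ to this subspace. As $e(G)=\delta n^2/2$, this says that
\begin{equation}\label{eq:l1}
\frac\delta2\,\rho(G,\sigma)=\min_{y\in\mathbb R^V}\frac1{n^2}\sum_{(u,v):\,uv\in E(G)}|R(uv)-y(u)-y(v)|,
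\end{equation}
where the sum is over ordered pairs.

We show that some minimizer takes values in $\frac12\ZZ$. Let $y$ be any minimizer, let $\theta$ be uniform in $[0,1)$, and put $M(u,v)=\lfloor y(u)+\theta\rfloor+\lceil y(v)-\theta\rceil$. This integer has mean $y(u)+y(v)$ and differs from its mean by less than $1$. Since $s\mapsto|R(uv)-s|$ is affine between consecutive integers,
\[
\EE|R(uv)-M(u,v)|=|R(uv)-y(u)-y(v)|.
\]
The function $y_\theta(v):=M(v,v)/2$ satisfies $y_\theta(u)+y_\theta(v)=\frac12(M(u,v)+M(v,u))$. By the triangle inequality, the expected value of the objective in~\eqref{eq:l1} at $y_\theta$ is at most its value at $y$. Thus some $y_\theta$ is a minimizer.

So let $y:V\to\frac12\ZZ$ be a minimizer. Replacing $(\sigma,y)$ by $(-\sigma,\frac12-y)$ preserves every term of~\eqref{eq:l1} and interchanges integer and noninteger values of $y$. We may therefore assume that $X:=\{v:y(v)\notin\ZZ\}$ has at most $n/2$ elements. Let $A$, $B$ and $W$ consist of the vertices outside $X$ with $y=0$, $y\ge1$ and $y\le-1$, respectively. The term $|R(uv)-y(u)-y(v)|$ is then
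\begin{itemize}
\item at least $1$ on positive edges inside $A$, on negative edges between $A$ and $B$, on edges inside $B$, and on edges between $A$ and $W$;
\item at least $2$ on edges inside $W$;
\item at least $1/2$ on edges between $X$ and $V\setminus X$.
\end{itemize}
Summing over ordered pairs gives~\eqref{eq:dual}.
\end{proof}

For $\delta\in[3/4,1]$ and $t\in[0,1]$, write $\varphi=\varphi(\delta,t)$ and
\[
\beta:=\frac{1+\varphi}4=\frac{1+\delta-\sqrt{1+\delta^2+2\delta t}}2.
\]
Then $0\le\beta\le1-1/\sqrt2<0.3$. Also $\beta^2-(1+\delta)\beta+\delta(1-t)/2=0$, which gives
\begin{equation}\label{eq:beta}
(1-\beta)(\delta-\beta)=\frac\delta2(1+t)\qquad\text{and}\qquad\beta(\beta-\gamma)=\frac\delta2(t+\varphi).
\end{equation}
The following inequality is the source of the constant. It holds for every $n$, with no error term.

\begin{lemma}\label{lem:extremal}
If $\delta\ge3/4$ and $t=\disc(G)$, then $\rho(G,\sigma)\ge t+\varphi(\delta,t)$.
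\end{lemma}

\begin{proof}
Put $L=\delta\rho(G,\sigma)/2$. If the lemma fails, then $0\le L<\beta(\beta-\gamma)$ by~\eqref{eq:beta}. In particular $\beta>\gamma$. Hence $L<0.3(0.3-\gamma)$, and
\begin{equation}\label{eq:small}
s(s-\gamma)\le L\quad\text{implies}\quad s<\beta.
\end{equation}
Take the partition from Lemma~\ref{lem:dual}; reversing all signs does not affect $t$. Let $an,bn,wn,xn$ be the sizes of $A,B,W,X$, and put $z=b+w+x=1-a$. By~\eqref{eq:omega} and~\eqref{eq:dual},
\begin{equation}\label{eq:four}
L\ge\omega^+(A,A)+b(b-\gamma)+2w(a+w-\gamma)+x(1-x-\gamma).
\end{equation}
Since the terms in~\eqref{eq:dual} are nonnegative, each of the four terms in~\eqref{eq:four} is also at most $L$ on its own.

\begin{claim}\label{clm:z}
$L\ge\omega^+(A,A)+z(z-\gamma)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:z}]
We first show that $z<1/2$. By~\eqref{eq:small}, $b<0.3$. If $0.1\le x\le0.5$, then concavity and $\gamma\le1/4$ give
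\[
x(1-x-\gamma)\ge\min\{0.09-0.1\gamma,\ 0.25-0.5\gamma\}\ge0.3(0.3-\gamma)>L,
\]
which is impossible. So $x<0.1$ and $a+w>0.6$. Now $2w(0.6-\gamma)\le L<0.15(0.6-\gamma)$, so $w<0.075$. Thus $z<1/2<a$.

Next, expand
\[
z(z-\gamma)=b(b-\gamma)+w(2b+w-\gamma)+x(2z-x-\gamma).
\]
As $2a-2b>0.4>\gamma$, we have $2b+w-\gamma\le2(a+w-\gamma)$. As $z<1/2$, we have $2z-x-\gamma\le1-x-\gamma$. The claim follows from~\eqref{eq:four}.
\end{proof}

By the claim and~\eqref{eq:small}, we have $z<\beta<1/2$. The function $s\mapsto(1-s)^2+s^2$ decreases on $[0,1/2]$. Therefore~\eqref{eq:omega}, the claim and~\eqref{eq:beta} give
\begin{align*}
\omega^-(V,V)&\ge\omega(A,A)-\omega^+(A,A)\ge a(a-\gamma)+z(z-\gamma)-L=(1-z)^2+z^2-\gamma-L\\
&>(1-\beta)^2+\beta^2-\gamma-\beta(\beta-\gamma)=(1-\beta)(\delta-\beta)=\frac\delta2(1+t).
\end{align*}
But $\omega^-(V,V)=\frac\delta2(1-\sd(G))\le\frac\delta2(1+t)$, a contradiction.
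\end{proof}

The construction used below for part (2) interpolates between two known ones: the example of~\cite{BCJP} at $\delta=3/4$, and one of the extremal graphs in the Erd\H{o}s--Gallai theorem on matchings~\cite{EG} when the host graph is complete.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) We have $\codeg(G)\ge2d-n\ge n/2$, so Theorem~\ref{thm:prescribed} applies with $\nu=1/2$. With $h=0$ it gives factors of discrepancy at least $t-\eps$. With an optimal $h$ it gives factors of discrepancy at least $\rho(G,\sigma)-t-\eps$, which is at least $\varphi(\delta,t)-\eps$ by Lemma~\ref{lem:extremal}. We take the better of the two choices. The second inequality in (1) follows from~\eqref{eq:minmax}.

(2) Let $|V|=n$, and let $B_0\subseteq V$ be a set whose size is the least even integer that is at least $\max\{\beta,\gamma\}n$. Both $B_0$ and $V\setminus B_0$ have at least $\gamma n=n-d$ elements. Since $(n-d-1)n$ and $|B_0|$ are even, each of these two sets carries an $(n-d-1)$-regular graph. Let $G$ be the complement of the union of two such graphs. Then $G$ is $d$-regular, and $G[B_0]$ is $(|B_0|-\gamma n)$-regular. We shall choose $B\subseteq B_0$ and make an edge negative exactly when it meets $B$. Every perfect matching or Hamilton cycle $F$ of $G$ then satisfies
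\begin{equation}\label{eq:cover}
\sd(F)\ge1-4|B|/n.
\end{equation}

If $\beta\ge\gamma$, take $B=B_0$. By~\eqref{eq:beta}, the proportion of negative edges is
\[
2\beta-\frac{\beta(\beta-\gamma)}\delta+O(1/n)=\frac{1-t}2+O(1/n),
\]
and~\eqref{eq:cover} gives $\sd(F)\ge-\varphi-O(1/n)$.

If $\beta<\gamma$, then $\frac\delta2(1+t)=(1-\beta)(\delta-\beta)>\delta(1-2\gamma)$, that is, $(1-t)/4<\gamma$. Take any $B\subseteq B_0$ of size $\lfloor(1-t)n/4\rfloor$. As $B_0$ spans $O(n)$ edges, the proportion of negative edges is again $(1-t)/2+O(1/n)$. Now~\eqref{eq:cover} gives $\sd(F)\ge t\ge0$.

In both cases $\sd(G)=t+O(1/n)$. By averaging, every factorization has a factor $F$ with $\sd(F)\le t+O(1/n)$. Together with the lower bounds above, this gives $\disc(F)\le\max\{t,\varphi\}+O(1/n)$. All implied constants here are absolute.
\end{proof}

\section{Concluding remark}

Ai, He, Im and Lee also stated a version of their theorem in which every factor deviates from the average~\cite[Theorem 4.1]{AHIL}. Our argument gives the best constant there too. By Theorem~\ref{thm:prescribed} and Lemma~\ref{lem:extremal}, a signed $K_n$ with $\disc(K_n)=t$ factorizes into factors $F$ with
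\[
|\sd(F)-\sd(K_n)|\ge t+\varphi(1,t)-o(1)=\bigl(\sqrt2-\sqrt{1+t}\bigr)^2-o(1).
\]
The factor found in the proof of Theorem~\ref{thm:main}(2) shows that this is asymptotically sharp.

Their multicolored result~\cite[Theorem 4.2]{AHIL} also extends to regular graphs. The degree threshold is the same as the one found in~\cite{FHLT,GKM} for a single Hamilton cycle.

\begin{theorem}\label{thm:colors}
For all $k\ge2$ and $\eps>0$ there is $c>0$ such that the following holds for sufficiently large $n$. Every $k$-edge-colored $\delta n$-regular graph $G$ on $n$ vertices with $\delta\ge\frac{k+1}{2k}+\eps$ factorizes into factors in each of which some color has proportion at least $1/k+c$.
\end{theorem}

\begin{proof}
Note that $\gamma=1-\delta\le\frac{k-1}{2k}-\eps$ and $\codeg(G)\ge n/k$. Let $\sigma_i$ be $+1$ on color $i$ and $-1$ elsewhere, and let $\xi>0$ be small in terms of $k$ and $\eps$. If the proportion of some color $i$ in $G$ differs from $1/k$ by at least $\xi$, apply Theorem~\ref{thm:prescribed} to $\sigma_i$ with $h=0$ and error $\xi$. If there is no such color but $\rho(G,\sigma_i)\ge4\xi$ for some $i$, apply it with an optimal $h$ and error $\xi$. In both cases the proportion of color $i$ in every factor differs from $1/k$ by at least $\xi/2$, so $c=\xi/(2k)$ works.

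Suppose that neither case occurs. In the rest of the proof, implied constants depend only on $k$. Apply Lemma~\ref{lem:dual} to $\sigma_i$, call the second set of the partition $B_i$, and let $an,bn,wn,xn$ be the sizes of the four sets. Every term in~\eqref{eq:dual} is at most $2\xi$. By~\eqref{eq:omega} and $1-x-\gamma\ge1/(2k)$, we get $x=O(\xi)$ and $b\le\gamma+\sqrt{2\xi}$. Then $a+w-\gamma\ge1-2\gamma-O(\sqrt\xi)\ge1/(2k)$, so $w=O(\xi)$.

It follows that $B_i$ spans $O(\xi n^2)$ edges, and that the edges meeting $B_i$ form a proportion $2b+O(\xi)$ of $E(G)$. With $O(\xi n^2)$ exceptions, they are exactly the edges of color $i$ or, if Lemma~\ref{lem:dual} reversed the signs, exactly the edges of the other colors. The second alternative gives $b=\frac{k-1}{2k}+O(\xi)$, contradicting $b\le\gamma+\sqrt{2\xi}$.

So the first alternative holds for every $i$, and $|B_i|=(\frac1{2k}+O(\xi))n$. For $i\ne j$, only $O(\xi n^2)$ edges meet both $B_i$ and $B_j$; in particular $|B_i\cap B_j|=O(\xi n)$. Thus $B^*=\bigcup_iB_i$ has $(\frac12+O(\xi))n$ vertices and $\omega(B^*,B^*)=O(\xi)$. But~\eqref{eq:omega} gives $\omega(B^*,B^*)\ge\frac1{4k}-O(\xi)$, a contradiction.
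\end{proof}

A regular version of the construction in~\cite{GKM} shows that Theorem~\ref{thm:colors} fails at $\delta=\frac{k+1}{2k}$. Let $4k\mid n$, and take an independent set split into parts $B_1,\dots,B_{k-1}$ of size $n/(2k)$. Join it completely to an $(n/k)$-regular graph on the remaining vertices. Give color $i$ to the edges meeting $B_i$, and color $k$ to all other edges. Then every color has proportion exactly $1/k$ in every factor.

For $k\ge3$ we have not determined the best constant, even in complete graphs. Let $\theta_k=2/(k+\sqrt{2k-1})$, so that $(1-(k-1)\theta_k/2)^2=\theta_k$. In $K_n$, take disjoint sets $B_1,\dots,B_{k-1}$ of size $\lfloor\theta_kn/2\rfloor$. Color each edge by the least $i$ such that it meets $B_i$, or by $k$ if there is no such $i$. Each color $i<k$ has proportion at most $\theta_k$ in every factor, and color $k$ has proportion $\theta_k+o(1)$ overall. So every factorization has a factor in which no color has proportion above $\theta_k+o(1)$. For $k=2$, Theorem~\ref{thm:complete} says that this coloring is asymptotically extremal.

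\begin{question}
Let $k\ge3$. Does every $k$-edge-colored $K_n$ factorize into factors in each of which some color has proportion at least $\theta_k-o(1)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHIL} J.~Ai, F.~He, S.~Im and H.~Lee, On high discrepancy $1$-factorizations of complete graphs, arXiv:2503.17176 (2025).

\bibitem{BCJP} J.~Balogh, B.~Csaba, Y.~Jing and A.~Pluh\'ar, On the discrepancies of graphs, \emph{Electron. J. Combin.} 27 (2020), P2.12.

\bibitem{BCPT} J.~Balogh, B.~Csaba, A.~Pluh\'ar and A.~Treglown, A discrepancy version of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 30 (2021), 444--459.

\bibitem{BC} J.~Beck and W.~W.~L.~Chen, \emph{Irregularities of Distribution}, Cambridge University Press, 1987.

\bibitem{BCL} N.~Behague, D.~Chakraborti and J.~Le\'on, Colour-biased Hamilton cycles in dense graphs and random graphs, arXiv:2509.18012 (2025).

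\bibitem{BPPR} S.~Bessy, J.~Pardey, L.~Picasarri-Arrieta and D.~Rautenbach, Unbalanced spanning subgraphs in edge labeled complete graphs, \emph{Electron. J. Combin.} 30 (2023), P1.35.

\bibitem{CGK} M.~Christoph, L.~Gishboliner and M.~Krivelevich, Subgraph discrepancies in the complete graph, arXiv:2602.04069 (2026).

\bibitem{EFLS} P.~Erd\H{o}s, Z.~F\"uredi, M.~Loebl and V.~T.~S\'os, Discrepancy of trees, \emph{Studia Sci. Math. Hungar.} 30 (1995), 47--57.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, Imbalances in $k$-colorations, \emph{Networks} 1 (1971/72), 379--385.

\bibitem{FHLT} A.~Freschi, J.~Hyde, J.~Lada and A.~Treglown, A note on color-bias Hamilton cycles in dense graphs, \emph{SIAM J. Discrete Math.} 35 (2021), 970--975.

\bibitem{GGS} L.~Gishboliner, S.~Glock and A.~Sgueglia, Tight Hamilton cycles with high discrepancy, arXiv:2312.09976 (2023).

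\bibitem{GKM} L.~Gishboliner, M.~Krivelevich and P.~Michaeli, Discrepancies of spanning trees and Hamilton cycles, \emph{J. Combin. Theory Ser. B} 154 (2022), 262--291.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KO} D.~K\"uhn and D.~Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.

\bibitem{KO2} D.~K\"uhn and D.~Osthus, Hamilton decompositions of regular expanders: applications, \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.

\bibitem{XZ} Y.~Xue and Y.~Zhou, A discrepancy dichotomy for $1$-factorizations of signed complete bipartite graphs, arXiv:2605.25444 (2026).

\end{thebibliography}

\end{document}
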